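\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarkth}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\I{\mathbb{I}}
\def\M{\mathbb{M}}
\def\A{\mathbb{A}}
\def\RR{\mathcal{R}}
\def\PP{\mathcal{P}}
\def\BB{\mathcal{B}}
\def\QQ{\mathcal{Q}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\p{\mathfrak{p}}
\def\so{\mathfrak{so}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
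\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hol}{Hol}

\title{Hamiltonization and Integrability of Rigid Bodies with Generalized Rolling Constraints in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the rigid bodies with generalized rolling constraints that are Hamiltonizable, and those that are integrable. In dimension three the constraint matrix is arbitrary, and Hamiltonization is possible exactly when it has a repeated singular value. In dimension $n\ge 4$ we treat a class of constraints containing the Chaplygin sphere and the spherical support. In particular, for $n\geq4$ the Chaplygin sphere is Hamiltonizable only if its inertia tensor is spherical, and the same condition is necessary and sufficient for meromorphic integrability by quadratures. This answers the Hamiltonization question for the multidimensional sphere and disproves, in the meromorphic setting, the integrability conjecture of Fedorov and Kozlov.
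\end{abstract}

\tableofcontents

\section{Introduction}

The equations of a nonholonomic system are not Hamiltonian, but they sometimes become so after a symmetry reduction and a change of time. Balseiro and Garc\'ia-Naranjo \cite{BG} studied this phenomenon for a rigid body in $\R^3$ whose linear and angular velocities are tied by a \emph{generalized rolling constraint} $\dot x=A\omega$. They considered four families of matrices $A$, one for each rank, in which $A^TA$ is a multiple of an orthogonal projection. Using gauge transformations of the nonholonomic bracket, they proved that all four are Hamiltonizable and integrable. The family of rank two contains the Chaplygin sphere.

In this paper we find the exact extent of that result, for every matrix $A$ in dimension three and for the corresponding systems in every dimension.

\subsection{Hamiltonization}

The conformally Hamiltonian structure of the classical Chaplygin sphere is due to Borisov and Mamaev \cite{BM}, and was obtained by reduction in \cite{GN10}. It appears only after the rotations about the vertical have been reduced \cite{EKMR,HG}.

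The $n$-dimensional sphere was introduced by Fedorov and Kozlov \cite{FK}. Hochgerner and Garc\'ia-Naranjo \cite{HG} proved that its reduced equations are Hamiltonian if the inertia tensor is spherical. Jovanovi\'c \cite{Jo10} Hamiltonized the zero level of the $\SO(n-1)$-momentum for a special family of inertia operators. Both papers leave the general problem open.

A negative answer has to exclude every possible bracket. We show first that a Poisson bracket which Hamiltonizes the system can always be replaced by one that is linear in the momenta. The Jacobi identity then yields two pointwise algebraic conditions, which we can solve.

\subsection{Integrability}

In dimension three, the reduced equations for an arbitrary matrix $A$ are those of the spherical support, and they are integrable by the Euler--Jacobi theorem \cite{Ch,Fe,FJ}. Fedorov and Kozlov conjectured that the $n$-dimensional Chaplygin sphere is integrable as well (see \cite{FK} and the account in \cite{GN19}). The conjecture holds for spherical inertia and in Jovanovi\'c's case \cite{Jo10}. For an axisymmetric sphere, Garc\'ia-Naranjo \cite{GN19} proved that the motions with vertical momentum are quasi-periodic, and that for $n=4$ the system becomes Euler--Jacobi integrable after a further reduction by the symmetry of the body.

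We study the question through the holonomy of complex orbits, following the method of Ziglin \cite{Zi} and its non-Hamiltonian developments \cite{AZ,Ca}. Our notion of integrability is insensitive to changes of time, and it includes those of Liouville, Bogoyavlenskij and Euler--Jacobi.

\subsection{Outline and main results of the paper}

Section \ref{S:model} introduces the systems. Each is determined by two symmetric $n\times n$ matrices: the mass tensor $J$ of the body, and a matrix $C$ that encodes the constraint. If $C$ is scalar, the reduced equations are those of a free rigid body. Section \ref{S:geom} contains the definitions and the general tools. Our main results, for non-scalar $C$, are the following.
\begin{itemize}
\item The system is Hamiltonizable if and only if $C$ has exactly two distinct eigenvalues and either $n=3$ or $J$ is scalar (Theorem \ref{T:ham} in Section \ref{S:ham}).
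\item The system is meromorphically integrable by quadratures if and only if $n=3$ or $J$ is scalar (Theorem \ref{T:int} in Section \ref{S:int}).
\end{itemize}
Neither statement involves a genericity or smallness assumption. We also prove that the symmetry axis of an axisymmetric Chaplygin sphere obeys a linear equation after a change of time, for all $n$ and all momenta (Proposition \ref{P:axis}).

As is customary, the Hamiltonian is required to be the energy, and the reduction is by the symmetries of the constraint. The non-integrability theorem concerns meromorphic objects on the complexified phase space. We do not decide whether integrability can hold with real objects that have no such extension.

\section{Rigid Bodies with Generalized Rolling Constraints}\label{S:model}

\subsection{Generalities}

Let $n\ge3$ and $\g=\so(n)$, with $\langle a,b\rangle=-\frac12\tr(ab)$. We write $y\wedge y'=yy'^T-y'y^T$ and $e_{ij}=e_i\wedge e_j$. A dot denotes the Euclidean product, extended bilinearly to complex vectors.

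The configuration is $(g,x)\in\SO(n)\times\R^N$. The body and space angular velocities are $\Omega=g^{-1}\dot g$ and $\omega=\dot gg^{-1}$. The Lagrangian and the constraint are
\[
\tfrac12\langle\I\Omega,\Omega\rangle+\tfrac m2|\dot x|^2,\qquad \dot x=A\omega .
\]
Here $\I\Omega=J\Omega+\Omega J$, the matrix $J=\diag(J_1,\dots,J_n)$ is positive, and $A:\g\to\R^N$ is linear. We assume that $\Gamma:=mA^TA$ has the form
\begin{equation}\label{E:C}
\Gamma\omega=C\omega+\omega C,\qquad C=C^T .
\end{equation}
For $n=3$ this is no restriction, since under the hat map \eqref{E:C} reads $\Gamma=(\tr C)\,\mathrm{Id}-C$. For any $n$, the Chaplygin sphere $\dot x=r\omega e_n$ has $C=mr^2e_ne_n^T$, and sums of such rank one matrices give the spherical support \cite{Jo09}. We choose the space frame so that $C=\diag(C_1,\dots,C_n)$. The body is \emph{axisymmetric} if exactly $n-1$ of the $J_i$ coincide.

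\subsection{The equations of motion}

Put $C_g=g^{-1}Cg$, $\Gamma_g=\Ad_g^{-1}\Gamma\Ad_g$, $\M=\I+\Gamma_g$ and $K=\M\Omega$. The Lagrange--d'Alembert principle says that $k=\Ad_gK$ is constant. Thus the rotational motion is governed by
\begin{equation}\label{E:motion}
\dot g=g\Omega,\qquad \dot K=[K,\Omega],\qquad\text{or equivalently}\qquad \dot g=g\Omega,\qquad \M\dot\Omega=[\I\Omega,\Omega],
\end{equation}
on $\PP=\SO(n)\times\g$. The energy is $H=\frac12\langle K,\Omega\rangle$.

\subsection{Symmetries}

Let $S$ be the identity component of the centralizer of $C$ in $\SO(n)$, and $\mathfrak s$ its Lie algebra. Since $\Ad_S$ commutes with $A^TA$, the map $A$ is equivariant for some orthogonal representation of $S$ on $\R^N$. Hence $S\ltimes\R^N$ is a symmetry group. For the families of ranks one and two in \cite{BG} it is the group used there. The reduced space is
\[
\RR=\BB\times\g,\qquad \BB=S\backslash\SO(n),
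\]
and $X$ denotes the vector field \eqref{E:motion} on $\RR$ or on $\PP$.

The left invariant vector field defined by $a\in\g$ descends to a vector field $\rho(a)$ on $\BB$. At the point $Sg$ the kernel of $\rho$ is $\h=\Ad_g^{-1}\mathfrak s$, and $\ad_h$ commutes with $\Gamma_g$ for $h\in\h$. We set
\[
(a,b)=\langle\M a,b\rangle ,
\]
and denote by $W$ the orthogonal complement of $\h$ for this metric. The symbol $\h^\perp$ refers to $\langle\cdot,\cdot\rangle$.

\section{Geometric Setting}\label{S:geom}

\subsection{Linear brackets and gauge transformations}

\begin{definition}\label{D:ham}
The system is \emph{Hamiltonizable} if, on a neighbourhood of $\{K=0\}$ in $\RR$, there are a smooth Poisson bracket and a smooth positive function $\psi$ such that $\{\cdot,H\}=\psi X$.
\end{definition}

The definition in \cite{BG} asks for more: the function $\psi$ must be basic, and the bracket must be $\psi$ times the reduction of a dynamical gauge transformation of the nonholonomic bracket. We shall see that the two definitions agree.

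For a section $a:\BB\to\g$ put $K_a=\langle K,a\rangle$. An almost Poisson bracket on $\RR$ is \emph{linear} if basic functions commute, the bracket of a basic function with $K_a$ is basic, and $\{K_a,K_b\}$ is linear in $K$. The basic example is the Poisson bracket obtained by reducing $T^*\SO(n)$:
\begin{equation}\label{E:LP}
\{f,K_a\}_0=\rho(a)f,\qquad \{K_a,K_b\}_0=-K_{[a,b]_0},\qquad [a,b]_0=[a,b]+\rho(a)b-\rho(b)a ,
\end{equation}
where $f\in C^\infty(\BB)$. Since $\rho(a)\M=[\Gamma_g,\ad_a]$, for constant $a$ we have
\[
\{K_a,H\}_0=\langle[K,\Omega],a\rangle+\langle\Gamma_g\Omega,[a,\Omega]\rangle .
\]
Consequently a linear bracket satisfies $\{\cdot,H\}=X$ if and only if it is obtained from \eqref{E:LP} on replacing $[a,b]_0$ by $[a,b]_0+T(a,b)$, where $T$ is a skew tensor with
\begin{equation}\label{E:T}
(T(a,c),c)=\langle\Gamma_gc,[a,c]\rangle\qquad\text{for all }a,c\in\g .
\end{equation}

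\begin{proposition}\label{P:linear}
If the system is Hamiltonizable, there are a linear bracket with $\{\cdot,H\}=X$ and a positive $\varphi\in C^\infty(\BB)$ such that $\varphi\{\cdot,\cdot\}$ is Poisson. This bracket is the reduction of a dynamical gauge transformation of the nonholonomic bracket.
\end{proposition}

\begin{proof}
Let $\Pi$ and $\psi$ be a bivector and a function as in Definition \ref{D:ham}. For constant $a$ we have $\{K_a,H\}=O(|K|^2)$, so the $KK$-components of $\Pi$ vanish at $K=0$. Let $\delta_\lambda$ multiply $K$ by $\lambda$, and put $\Pi_\lambda=\lambda\,\delta_\lambda^*\Pi$. In bundle coordinates $(q,K)$ its components are
\[
\lambda\,\Pi^{qq}(q,\lambda K),\qquad \Pi^{qK}(q,\lambda K),\qquad \lambda^{-1}\Pi^{KK}(q,\lambda K).
\]
As $\lambda\to0$ these Poisson bivectors converge, with their derivatives, to a linear Poisson bivector $\Pi_0$. By homogeneity, the Hamiltonian vector field of $H$ for $\Pi_\lambda$ is $(\psi\circ\delta_\lambda)X$. So $\varphi=\psi|_{K=0}$ and $\varphi^{-1}\Pi_0$ have the required properties.

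The reduced nonholonomic bracket is also linear and generates $X$. By \eqref{E:T}, the values of the two brackets on $K_a,K_b$ differ by $\Lambda(a,b,\Omega)$ with $\Lambda$ totally skew. We may view $\Lambda$ as an $S$-invariant 3-form on $\SO(n)$. Its contraction with the nonholonomic vector field defines a dynamical gauge transformation which, up to the choice of sign of $\Lambda$, adds exactly this term \cite[Section 3]{GM}.
\end{proof}

\subsection{Solvable structures and holonomy}

Let $\RR_\C$ and $\PP_\C$ be the complexifications of $\RR$ and $\PP$ with the hypersurface $\det\M=0$ removed. The field $X$ is holomorphic on both.

\begin{definition}\label{D:int}
A holomorphic vector field $X$ on a connected manifold of dimension $d+1$ is \emph{integrable} if, on some finite unbranched covering, there are generically independent meromorphic 1-forms $\alpha_1,\dots,\alpha_d$ with
\[
\alpha_i(X)=0,\qquad d\alpha_i\wedge\alpha_1\wedge\dots\wedge\alpha_{i-1}=0,\qquad i=1,\dots,d .
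\]
The system is integrable if $X$ is integrable on $\RR_\C$.
\end{definition}

Such forms are known as a \emph{solvable structure} \cite{BH}. They give the orbits by $d$ successive quadratures, and they do not depend on the time parametrization. On our phase spaces the usual notions of integrability, with meromorphic data, are special cases. In the Euler--Jacobi case one takes the differentials of $d-1$ first integrals and chooses $\alpha_d$ so that $\alpha_1\wedge\dots\wedge\alpha_d={\bf i}_X\mu$, where $\mu$ is the invariant volume. In Bogoyavlenskij's case \cite{Bo}, which contains Liouville's, there are commuting fields $Y_1=\psi X,Y_2,\dots,Y_p$ with $d+1-p$ common first integrals. One takes the differentials of these integrals, followed by forms dual to $Y_2,\dots,Y_p$ that vanish on $Y_1$.

Let $\Sigma$ be a germ of transversal to a non-stationary complex orbit, and let $\Hol$ be the holonomy group of the orbit, acting on $\Sigma$. Part $(i)$ of the next lemma is a monodromy version of a theorem of Casale \cite{Ca}. The proof uses Ziglin's device of passing to leading terms \cite{Zi}.

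\begin{lemma}\label{L:hol}
Suppose that $X$ is integrable.
\begin{enumerate}
\item[$(i)$] The Zariski closure of the group of linear parts of $\Hol$ has solvable identity component.
\item[$(ii)$] Let $(x,y)$ be coordinates on $\Sigma$ centred at the orbit, and let $h_1,h_2\in\Hol$ have the form $h_j(x,y)=(x,\,y+Z_j(x,y)+O(|x|^2))$ with $Z_j$ linear in $x$. Then the vector fields $Z_1\cdot\partial_y$ and $Z_2\cdot\partial_y$ generate a solvable Lie algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to the covering replaces $\Hol$ by a subgroup of finite index and the $h_j$ by powers, which affects neither claim. The forms $\eta_i=\alpha_1\wedge\dots\wedge\alpha_i$ are closed and ${\bf i}_X\eta_i=0$. Hence they descend to nonzero meromorphic forms on $\Sigma$ that are invariant under $\Hol$.

Let $\delta_\lambda$ multiply by $\lambda$ all the coordinates in case $(i)$, and only $x$ in case $(ii)$. Write the coefficients of $\eta_i$ as quotients of power series. For a suitable integer $k_i$, the form $\eta_{i,\lambda}=\lambda^{-k_i}\delta_\lambda^*\eta_i$ is then, near a generic point, holomorphic at $\lambda=0$ with a nonzero value $\eta_i^\circ$. The $\eta_i^\circ$ are closed and decomposable and each divides the next, because these conditions pass to the limit. By the Poincar\'e lemma with parameters, near a generic point there are coordinates in which $\eta_i^\circ=d\xi_1\wedge\dots\wedge d\xi_i$. A vector field preserving all these forms is of the type $\sum_i Y_i(\xi_1,\dots,\xi_{i-1})\,\partial_{\xi_i}$. Such fields form a solvable Lie algebra: if the first $j$ components of two of them vanish, so do the first $j+1$ components of their bracket.

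For $h\in\Hol$, the map $h_\lambda=\delta_\lambda^{-1}h\delta_\lambda$ preserves $\eta_{i,\lambda}$. In case $(i)$, $h_\lambda$ tends to the linear part of $h$, which therefore preserves the rational forms $\eta^\circ_i$. So does the Zariski closure, and its Lie algebra is solvable. In case $(ii)$, $h_{j,\lambda}=\mathrm{id}+\lambda Z_j+O(\lambda^2)$. Differentiating $h_{j,\lambda}^*\eta_{i,\lambda}=\eta_{i,\lambda}$ at $\lambda=0$ shows that $Z_j\cdot\partial_y$ preserves $\eta_i^\circ$.
\end{proof}

\section{Hamiltonization}\label{S:ham}

\subsection{Two consequences of the Jacobi identity}

\begin{lemma}\label{L:obs}
Suppose that $C$ is not scalar and that the system is Hamiltonizable. Then, at every $g\in\SO(n)$:
\begin{enumerate}
\item[$(a)$] there is $\beta\in\g$ such that $[w,\Gamma_gw]=(w,w)\beta-\langle\beta,w\rangle\M w$ for all $w\in W$;
\item[$(b)$] $([u,h],h)=0$ for all $u,h\in\h$.
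\end{enumerate}
\end{lemma}

\begin{proof}
Take $\varphi$ and $T$ from Proposition \ref{P:linear} and \eqref{E:T}. Put $\beta(a)=\langle\beta,a\rangle=\rho(a)\ln\varphi$, so that $\beta$ vanishes on $\h$. The functions $P_a=K_a/\varphi$ satisfy $\varphi\{f,P_a\}=\rho(a)f$ and $\varphi\{P_a,P_b\}=-P_{[a,b]_1}$, where
\[
[a,b]_1=[a,b]_0+U(a,b),\qquad U(a,b)=T(a,b)-\beta(a)b+\beta(b)a .
\]
The Jacobi identity for $f,P_a,P_b$ gives $\rho([a,b]_1)=[\rho(a),\rho(b)]$. Hence $U$ takes values in $\h$. The Jacobi identity for three functions $P_a$ is that of $[\cdot,\cdot]_1$. Equation \eqref{E:T} becomes
\begin{equation}\label{E:U}
(U(a,c),c)=\langle\Gamma_gc,[a,c]\rangle-\beta(a)(c,c)+\beta(c)(a,c).
\end{equation}
For $c\in W$ the left side vanishes, and we obtain $(a)$.

Let $\Theta(a,b)$ be the $\langle\cdot,\cdot\rangle$-orthogonal projection of $\Gamma_g[a,b]-[a,\Gamma_gb]$ to $\h$. Since $\ad_\h$ commutes with $\Gamma_g$, it vanishes if $a$ or $b$ lies in $\h$. Now use \eqref{E:U} with $c=h$ and with $c=w+h$. For $h,h'\in\h$ and $w,w'\in W$ we find
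\begin{equation}\label{E:U2}
(U(h',h),h)=0,\qquad U(h,w)=\beta(w)h,\qquad (U(w',w),h)=\langle\Theta(w',w),h\rangle .
\end{equation}

For a section $h$ of $\h$ put $\nabla_ah=[a,h]_0-\beta(a)h$, which is again a section of $\h$. As $\beta$ comes from an exact form, $[\nabla_a,\nabla_b]=\nabla_{[a,b]_0}$. By \eqref{E:U2} we have $[a,h]_1=\nabla_ah+U(a_\h,h)$, where $a_\h$ is the component of $a$ in $\h$ along $W$. Let $w_1,w_2$ be sections of $W$, and put $u=U(w_1,w_2)$ and $y=[w_1,w_2]_1$. The Jacobi identity for $w_1,w_2,h$ reads
\[
\nabla_{[w_1,w_2]_0}h+[u,h]+U(y_\h,h)=[\nabla_{w_1},\nabla_{w_2}]h .
\]
Thus $[u,h]=-U(y_\h,h)$, and $([u,h],h)=0$ by \eqref{E:U2}.

It remains to see that these elements $u$ span $\h$. By \eqref{E:U2} it suffices that the values of $\Theta$ do. Let $f_1,\dots,f_n$ be an orthonormal basis with $C_gf_i=C_if_i$. The $f_i\wedge f_j$ with $C_i=C_j$ span $\h$. For such a pair choose $l$ with $C_l\ne C_i$. Then $\Theta(f_i\wedge f_l,f_j\wedge f_l)=\pm(C_i-C_l)f_i\wedge f_j$.
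\end{proof}

\subsection{The classification}

\begin{theorem}\label{T:ham}
The system is Hamiltonizable if and only if one of the following holds:
\begin{enumerate}
\item[$(i)$] $C$ is scalar;
\item[$(ii)$] $C$ has exactly two distinct eigenvalues, and $n=3$ or $J$ is scalar.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Sufficiency.} In case $(i)$ the bracket \eqref{E:LP} generates $X$.

In case $(ii)$ with $n=3$, subtract from $\Gamma$ its smallest eigenvalue and add it to $\I$. This changes neither $K$, $H$ nor $X$, and it makes $\Gamma$ a positive multiple of an orthogonal projection of rank one or two. These are the systems Hamiltonized in \cite[Section 5]{BG} and, for rank two, in \cite{BM}.

In case $(ii)$ with $J$ scalar we have $\dot\Omega=0$. The operator $\M$ is a constant $\lambda_0$ on $\h^\perp$, and a constant on each of the summands $\so(n_1)$, $\so(n_2)$ of $\h$, where $n_1,n_2$ are the multiplicities. Use \eqref{E:LP} with $\lambda_0\Omega$ in place of $K$. Then $\frac12\lambda_0|\Omega|^2$ generates $X$. This function differs from $H$ by a linear combination of the squared norms of the two components of $\Omega$ in $\h$. These are Casimirs, being invariant functions of the $S$-momentum. (For the Chaplygin sphere this case is in \cite{HG}.)

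\emph{Necessity.} Let $C$ be non-scalar, and write $\I e_{ij}=I_{ij}e_{ij}$.

Suppose that $C$ has at least three distinct eigenvalues, say $C_1,C_2,C_3$, and take $g=\mathrm{Id}$. Then $W=\h^\perp$ contains $e_{12}$ and $e_{13}$, which are eigenvectors of $\Gamma$ and $\M$. By $(a)$, $\beta$ is parallel to both, so $\beta=0$. But $w=e_{12}+e_{13}$ has $[w,\Gamma w]=(C_3-C_2)[e_{12},e_{13}]\ne0$, contradicting $(a)$. So $C$ has two distinct eigenvalues. Assume $n\geq4$. We show that $I_{il}=I_{jl}$ for all distinct $i,j,l$, which implies that $\I$, and hence $J$, is scalar.

If an eigenvalue of $C$ has multiplicity at least three, choose $g$ so that $C_g$ is diagonal with this eigenvalue in the positions $i,j,l$. Condition $(b)$ with $u=e_{ij}$ and $h=e_{il}+e_{jl}$ gives $I_{il}=I_{jl}$.

Otherwise $n=4$ and $C=\diag(C_1,C_1,C_3,C_3)$, after reordering. Then $\h$ is a Cartan subalgebra, and $\h^\perp=\p_+\oplus\p_-$, where $\p_\pm$ are planes in the two simple ideals of $\so(4)$. The operator $\Gamma'=\Gamma_g-(C_1+C_3)$ vanishes on $\h^\perp$ and is invertible on $\h$. The space $W$ is the graph of a linear map $\phi:\h^\perp\to\h$, and $w=v+\phi v$ satisfies $[w,\Gamma_gw]=[v,\Gamma'\phi v]$. Choose $0\ne v\in\p_\pm$ with $\langle\beta,w\rangle=0$. Then $(a)$ gives $\beta\in\p_\pm$ for each sign, so $\beta=0$. Thus $[v,\Gamma'\phi v]=0$ for all $v\in\h^\perp$. Since $\ad_v$ is injective on $\h$ for generic $v$, we get $\phi=0$, that is, $\I\h=\h$. As $g$ is arbitrary, $\I$ preserves every Cartan subalgebra. The one containing $e_{il}+e_{jl}$ gives $I_{il}=I_{jl}$.
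\end{proof}

\begin{corollary}
For $n=3$, an arbitrary matrix $A$ and an arbitrary inertia tensor, the system is Hamiltonizable if and only if $A^TA$ has a repeated eigenvalue.
\end{corollary}

\begin{remark}
The necessity proof uses only that $\I$ is positive and diagonal in the basis $e_{ij}$. It therefore applies to the operators of \cite{Jo10}. For $n\ge4$, the Hamiltonization found there at zero momentum does not extend to $\RR$ unless $\I$ is scalar.
\end{remark}

\section{Integrability}\label{S:int}

For scalar $C$, the reduced equations are the Euler equations of a free rigid body \cite{Ma}. In all other cases we have the following.

\begin{theorem}\label{T:int}
Let $C$ be non-scalar. The system is integrable if and only if $n=3$ or $J$ is scalar.
\end{theorem}

\subsection{The integrable cases and a preliminary step}

If $J$ is scalar, then $X=\rho(\Omega)$. The entries of $\Omega$ and the $S$-invariant polynomials in $\omega$ are first integrals on $\RR$. Invariant polynomials separate the orbits of the compact group $S$, so the generic real level sets of these integrals are the orbits of the maximal torus centralizing $\Omega$. Their tangent spaces are spanned by the commuting fields $\rho(\Omega),\rho(\Omega^3),\dots$, and the system is integrable in the sense of Bogoyavlenskij.

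If $n=3$ and $J$ is not scalar, the Euler--Jacobi theorem applies \cite{Ch,Fe}, \cite[Theorem 4.2]{FJ}. The first integrals are $H$ and the $S$-invariant polynomials in $k$. The invariant volume has density $\sqrt{\det\M}$ in the variables $\Omega$, and is holomorphic on a double covering of $\RR_\C$.

From now on $n\ge4$, and neither $J$ nor $C$ is scalar. We prove that $X$ is not integrable on $\PP_\C$. This suffices, by the next lemma.

\begin{lemma}
If $X$ is integrable on $\RR_\C$, then it is integrable on $\PP_\C$.
\end{lemma}

\begin{proof}
The first integral $k$ is $S$-equivariant. Suppose that some value of $k$ commutes with no nonzero element of $\mathfrak s$. Then $\dim S$ of the components of $k$ are generically independent along the $S$-orbits, and we append their differentials to the pull-backs of the $\alpha_i$.

To find such a value, order the $C_i$ increasingly, choose $p$ with $C_p<C_{p+1}$, and take $k=\sum_je_{j,j+1}$. If $\xi\in\mathfrak s$ commutes with $k$, it also commutes with the projection $\Pi$ onto the first $p$ axes, hence with $\Pi k(1-\Pi)=e_pe_{p+1}^T$. Being skew, $\xi$ annihilates $e_p$ and $e_{p+1}$. Its kernel is $k$-invariant, so $\xi=0$.
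\end{proof}

We use a standard fact on linear systems with a simple pole of residue $R$. The local monodromy has the same eigenvalues as $e^{2\pi iR}$, and this matrix lies in the closure of its conjugacy class.

\subsection{Bodies that are not axisymmetric}

If no $n-1$ of the $J_i$ coincide, we can number the axes so that
\[
J_1\ne J_2,\qquad J_3\ne J_4,\qquad C_1\ne C_2 .
\]
The motions with $g\in\SO(4)$ and $\Omega\in\so(4)$ form an invariant submanifold. Identify $\so(4)$ with two copies of $(\R^3,\times)$ by means of the bases $-\frac12(e_{23}\pm e_{14})$, $-\frac12(e_{31}\pm e_{24})$, $-\frac12(e_{12}\pm e_{34})$. Write $\Omega=(s,u)$ and $\hat su=s\times u$. On $\so(4)$,
\[
\I=\begin{pmatrix}a_1&D\\ D&a_1\end{pmatrix},\qquad
\Gamma_g=\begin{pmatrix}a_2&F\\ F^T&a_2\end{pmatrix},
\]
with constant scalars $a_1,a_2$, a matrix $F$ depending on $g$, and a constant diagonal matrix $D$. We have $D_{11}^2-D_{22}^2=(J_2-J_1)(J_3-J_4)$, so $D^2$ is not scalar.

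Put $a=a_1+a_2$, $P=D+F$ and $M=a^2-P^TP$. Equations \eqref{E:motion} give
\[
a\dot s+P\dot u=Du\times s,\qquad P^T\dot s+a\dot u=Ds\times u,\qquad \dot F=F\hat u-\hat sF ,
\]
and therefore
\begin{equation}\label{E:u}
M\dot u=\big(a\,\widehat{Ds}+P^T\hat sD\big)u .
\end{equation}
The function $u\cdot Mu=4aH-|as+Pu|^2$ is a first integral, since $as+Pu$ is the component of $K$ in the first ideal.

For a real unit vector $s$ and $g_0\in\SO(4)$, consider the steady rotation $\Omega=(s,0)$, $g=g_0e^{t\Omega}$. It has period $4\pi$, and $F=e^{-t\hat s}F_0$ along it. The variation of $u$ satisfies \eqref{E:u} with the coefficients evaluated on this solution, and it preserves $u\cdot Mu$.

Let $z=e^{-it}$, and choose $\nu$ with $\hat s\nu=i\nu$ and $\nu\cdot\bar\nu=1$. Then $e^{-t\hat s}=z\nu\bar\nu^T+ss^T+z^{-1}\bar\nu\nu^T$. Put
\[
b=D\nu,\qquad c=F_0^T\bar\nu,\qquad \ell=aDs+\adj(D)s .
\]
Using $D\hat sD=\widehat{\adj(D)s}$ and the fact that $F^TF$ is constant, we write the variational equation as
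\begin{equation}\label{E:VE}
M\,z\frac{du}{dz}=\big(z\,cb^T+i\hat\ell-z^{-1}\bar c\,\bar b^T\big)u,\qquad
M=-z(bc^T+cb^T)+M_0+z^{-1}M_{-1}.
\end{equation}
The extreme coefficients of $M$ have rank at most two, so $z^2\det M$ is a polynomial of degree at most four.

\begin{lemma}\label{L:gen}
One can choose $s$ and $g_0$ so that $\det M$ has four distinct zeros in $\C^*$ and $b\cdot\ell\ne0$.
\end{lemma}

\begin{proof}
We have $b\cdot\ell=a\,\nu\cdot D^2s$, which is nonzero unless $s$ is an eigenvector of $D^2$. So the second condition is dense. The first is open, and it suffices to satisfy it once.

Take $\Omega=-\frac12(e_{12}+e_{34})$ and $g_0\in\SO(2)\times\SO(2)$. On $\R^4$ the matrix $J+C_g$ has two diagonal blocks, with eigenvalues $\sigma_j\pm\sqrt{\xi_j}$, $j=1,2$. Here $\sigma_1+\sigma_2=a$ and $\xi_j=p_j+q_j\cos(t+\phi_j)$, where the phases $\phi_j$ can be chosen freely, $p_2>0$, and $q_1=\frac12(J_1-J_2)(C_1-C_2)\neq0$. The eigenvalues of $\M$ on $\so(4)$ are the sums of two eigenvalues of $J+C_g$. Hence
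\[
\det M=\det\M|_{\so(4)}=4\sigma_1\sigma_2\,\Delta,\qquad \Delta=(a^2-\xi_1-\xi_2)^2-4\xi_1\xi_2 .
\]
If $q_2=0$, the zeros are given by $\xi_1=(a\pm\sqrt{p_2})^2$. Each of these two values gives two distinct values of $z$, because $\det M>0$ for real $t$.

If $q_2\ne0$, regard $\Delta$ as a function of $z_j=e^{-i(t+\phi_j)}$, $j=1,2$. The parabola $\Delta=0$ in the $\xi$-plane is smooth, and the map $(z_1,z_2)\mapsto(\xi_1,\xi_2)$ is finite and branched only over four lines. So $d\Delta$ vanishes at only finitely many points of the curve $\Delta=0$ in $(\C^*)^2$. By Sard's theorem, for all but finitely many $\lambda$ the restriction of $\Delta$ to $z_2=\lambda z_1$ has simple zeros, and its extreme coefficients $\frac14(q_1-\lambda^{\pm1}q_2)^2$ are nonzero. Choose the phases so that $e^{i(\phi_1-\phi_2)}$ is such a $\lambda$.
\end{proof}

\begin{proposition}\label{P:mon}
With this choice, the Zariski closure $G\subset\mathrm O(3,\C)$ of the monodromy group of \eqref{E:VE} has non-solvable identity component.
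\end{proposition}

\begin{proof}
\emph{The points $\infty$ and $0$.} Put $w=b\times c$. Then $\adj M=-z^2ww^T+O(z)$ and $\det M=-z^2\,w\cdot M_0w+O(z)$. Thus $w\cdot M_0w\ne0$, and $b,c,M_0w$ is a basis of $\C^3$. Since $w\cdot c=0$, equation \eqref{E:VE} has the form $z\,du/dz=\mathcal A(z)u$ with $\mathcal A$ holomorphic at $\infty$. Compare the terms of order $z$ in \eqref{E:VE}, and then the terms of order one after multiplying by $w^T$. For $\mathcal A_\infty=\mathcal A(\infty)$ this gives
\[
b^T\mathcal A_\infty=-b^T,\qquad c^T\mathcal A_\infty=0,\qquad
w^TM_0\mathcal A_\infty=iw^T\hat\ell=i(b\cdot\ell)c^T-i(c\cdot\ell)b^T .
\]
So $\mathcal A_\infty$ has eigenvalues $-1,0,0$, with a nontrivial Jordan block because $b\cdot\ell\neq0$. The monodromy at $\infty$ is therefore unipotent and nontrivial. Such an element of $\mathrm O(3,\C)$ fixes exactly one line, and this line is null. The exponent $-1$ gives, by the Frobenius method, a solution that is holomorphic and $O(z^{-1})$ at $\infty$. It spans the fixed line.

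The equation is real for real $t$, so it is invariant under $u(z)\mapsto\overline{u(1/\bar z)}$. Hence the monodromy at $0$ is also unipotent and nontrivial, and its fixed line is spanned by a holomorphic solution that is $O(z)$.

\emph{The zeros $z_1,\dots,z_4$ of $\det M$.} At $z_j$ the system has a simple pole whose residue has rank at most one. Since $u\cdot Mu$ is conserved, the Wronskian is a constant multiple of $(\det M)^{-1/2}$. So the exponents are $0,0,-\frac12$. An eigenvector of the local monodromy is thus either holomorphic, or $(z-z_j)^{-1/2}$ times a holomorphic function.

\emph{Conclusion.} Suppose that the identity component $G^0$ is solvable. Then it preserves a null line $L$. All unipotent elements of $G$ lie in $G^0$, so $L$ is the fixed line of each nontrivial one. Hence $G$ preserves $L$. Let $u$ be a solution spanning $L$. Its branches are proportional, and they are $O(z)$ at $0$ and $O(z^{-1})$ at $\infty$. Let $I$ be the set of indices $j$ for which $u$ is singular at $z_j$. Then
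\[
p(z)=z^{-1}u(z)\prod_{j\in I}(z-z_j)^{1/2}
\]
is a nonzero entire function which is $O(z^{|I|/2-2})$ at $\infty$. So $|I|=4$ and $p$ is constant. The most singular term of \eqref{E:VE} at $z_j$ gives $M(z_j)p=0$. Thus $zM(z)p$, of degree at most two, has four zeros and vanishes identically. This contradicts $\det M\not\equiv0$.
\end{proof}

In $\PP_\C$, the orbit of the steady rotation is $\C/4\pi\mathbb Z$ with finitely many points removed. Its fundamental group maps onto a subgroup of index two in that of $\C^*\setminus\{z_1,\dots,z_4\}$. Since $\dot\Omega=0$ on the orbit, the equation for $\delta\Omega$ is a quotient of the normal variational equation. It contains the subsystem $\delta\Omega\in\so(4)$, which has \eqref{E:VE} as a quotient. Proposition \ref{P:mon} and Lemma \ref{L:hol}$(i)$ now show that $X$ is not integrable.

\subsection{Axisymmetric bodies}

Let $J=J_0\,\mathrm{Id}+c\,e_1e_1^T$ with $c\ne0$, and number the space axes so that $C_1\ne C_2$. Here $D^2$ is scalar, and we need a different obstruction. It comes from the rotation of the body about its axis $v=ge_1$.

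Put $\A=2J_0+\Gamma$ and $\QQ=1+c\,\A^{-1}$. Then $k=\A\omega+c\,\dot v\wedge v$. In terms of the constant $\kappa=\A^{-1}k$, the motion is determined by
\begin{equation}\label{E:axis}
\omega=\kappa-c\,\A^{-1}(\dot v\wedge v),\qquad \QQ(\dot v\wedge v)\,v=\kappa v ,
\end{equation}
where the second equation expresses $\dot v=\omega v$.

\paragraph{Regularization at infinity.}
Let $\nu=(e_1+ie_2)/\sqrt2$. Write $v=E/\sqrt q$, where $E\cdot\bar\nu=1$ and $q=E\cdot E$, and denote by a prime the derivative in the time $d\tau=q\,dt$. Then \eqref{E:axis} becomes
\begin{equation}\label{E:reg}
\omega=\kappa-c\,\A^{-1}(E'\wedge E),\qquad (\omega-E'\wedge E)E=0,\qquad g'=\frac{\omega}{q}\,g .
\end{equation}
The middle equation says that $G_E(E',Y)=Y\cdot\kappa E$ for all $Y\in\bar\nu^\perp$, where
\[
G_E(Y_1,Y_2)=\langle\QQ(Y_1\wedge E),Y_2\wedge E\rangle .
\]
Write $\QQ e_{ij}=\QQ_{ij}e_{ij}$, so that $\QQ_{ij}=1+c/(2J_0+C_i+C_j)>0$. In the basis $\bar\nu,e_3,\dots,e_n$ of $\bar\nu^\perp$, the form $G_\nu$ is diagonal with entries $-\QQ_{12}$ and $\frac12(\QQ_{1j}-\QQ_{2j})$. These are nonzero because $c\ne0$ and $C_1\ne C_2$. So near $E=\nu$ the vector $E$ obeys a holomorphic differential equation, even where $q=0$.

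If $q\neq0$ and $G_E$ is nondegenerate, then $\det\M\ne0$. Indeed, a nonzero solution of $\A\omega+c(\omega v)\wedge v=0$ would give the nonzero element $\omega v$, modulo $E$, of the kernel of $G_E$.

\paragraph{A family of solutions.}
For complex parameters $\epsilon,\lambda,\mu$, with $\epsilon$ small and $\lambda,\mu$ bounded, take
\[
E(0)=\nu-\tfrac12\epsilon^2\bar\nu,\qquad E'(0)=e_3,\qquad
\omega(0)=e_3\wedge E(0)+\mu\,e_4\wedge(\nu+\tfrac12\epsilon^2\bar\nu)+\epsilon\lambda\,e_4\wedge e_3 .
\]
These data satisfy the middle equation in \eqref{E:reg}, and the first equation determines $\kappa\in\so(4,\C)$. The solution has $E\in\C^4$ and $\omega\in\so(4,\C)$. It is holomorphic in the parameters and in $\tau$, on a fixed disc $|\tau|<2\tau_0$ on which $G_E$ is nondegenerate. For $\epsilon=0$ it is
\begin{equation}\label{E:ref}
E=\nu+\tau e_3,\qquad q=\tau^2,\qquad \omega=(e_3+\mu e_4)\wedge\nu .
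\end{equation}
In general $q=\tau^2-\epsilon^2+O(\epsilon\tau^2)$. For $\epsilon\ne0$ it has two simple zeros $\tau_\pm=\pm\epsilon+O(\epsilon^2)$, with $q'(\tau_\pm)=\pm2\epsilon+O(\epsilon^2)$.

At $\tau_\pm$, the equation for $g$ has the residue $R=\omega/q'$. Since $\omega E=qE'-\frac12q'E$, we have $RE=-\frac12E$. The vectors $f_j=e_j-(e_j\cdot E)\bar\nu$, $j=3,4$, give an orthonormal basis of $(E^\perp\cap\C^4)/E$. So the eigenvalues of $R$ on $\C^4$ are $\frac12,-\frac12,\theta_\pm,-\theta_\pm$, where $\theta_\pm=i\,f_4\cdot Rf_3$. Evaluating at $\tau=0$ and at $\epsilon=0$, we find $f_4\cdot\omega f_3=\epsilon\lambda-\mu\tau+O(\epsilon\tau)$. Hence
\[
\theta_\pm=\tfrac i2(\pm\lambda-\mu)+O(\epsilon),
\]
and these functions are holomorphic in $(\epsilon,\lambda,\mu)$, also at $\epsilon=0$. By the implicit function theorem, for each small $\epsilon\ne0$ we can choose $(\lambda,\mu)$ so that
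\[
\theta_+=\tfrac13,\qquad\theta_-=\tfrac14,\qquad\text{and }(\lambda,\mu)\mapsto(\theta_+,\theta_-)\text{ is a local isomorphism.}
\]

\paragraph{The monodromy of the body frame.}
Take loops around $\tau_+$ and $\tau_-$, based at $\tau_0$, whose product is homotopic to the circle $|\tau|=\tau_0$. Continuation along them sends $g$ to $T_\pm g$, with $T_\pm\in\SO(4,\C)$. Since $\sqrt q$ changes sign, $T_\pm v=-v$. On the three-dimensional space $V=v^\perp\cap\C^4$, the map $T_\pm$ has the distinct eigenvalues $-1$, $e^{2\pi i\theta_\pm}$, $e^{-2\pi i\theta_\pm}$. Its null eigenvectors in $V$ are those for the last two. In particular $T_\pm^{12}=1$.

For \eqref{E:ref} the equation for $g$ has the single-valued solution $\exp(-\omega/\tau)$. So $T_+T_-\to1$ as $\epsilon\to0$. A common null eigenvector of $T_+$ and $T_-$ in $V$ would give $T_+T_-$ one of the eigenvalues $e^{2\pi i(\pm1/3\pm1/4)}$. We may therefore fix $\epsilon\neq0$ so small that
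\begin{equation}\label{E:irr}
T_+\text{ and }T_-\text{ have no common null eigenvector in }V.
\end{equation}

\paragraph{The holonomy.}
Near the point of the solution at $\tau_0$, use $(\kappa,E,y)$ as coordinates on $\PP_\C$. Here $g=\sigma(E)y$, the map $\sigma$ is a local section with $\sigma(E)e_1=v$, and $y$ lies in the stabilizer $\SO(n-1,\C)$ of $e_1$. Take the transversal $\Sigma=\{E\cdot e_3=\mathrm{const}\}$. Its coordinates are $(x,y)$, where $x$ stands for $(\kappa,E)$ and is centred at our solution.

Traversed twelve times, each of the two loops lifts to a closed path in the orbit. For all small $x$ the function $E(\tau)$ is single-valued, so the holonomy maps of these paths are
\[
(x,y)\longmapsto\big(x,\ \sigma^{-1}T_\pm(x)^{12}\sigma\,y\big),\qquad T_\pm(x)^{12}=1+\zeta_\pm(x)+O(|x|^2),
\]
with $\zeta_\pm$ linear in $x$. Suppose that $X$ is integrable. By Lemma \ref{L:hol}$(ii)$, for every $x$ the matrices $\zeta_+(x)$ and $\zeta_-(x)$ generate a solvable Lie algebra.

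Vary $(\lambda,\mu)$ in a direction in which both $d\theta_+$ and $d\theta_-$ are nonzero, and let $x$ be the resulting tangent vector to $\Sigma$. Differentiating the spectral decomposition of $T_\pm^{12}$ shows that $\zeta_\pm(x)$ is a nonzero element of $\so(V)$ with the same null eigenvectors as $T_\pm$. A solvable subalgebra of $\so(V)\cong\so(3,\C)$ preserves a null line. This contradicts \eqref{E:irr}, and completes the proof of Theorem \ref{T:int}. \qed

\subsection{Back to the Chaplygin sphere}

Theorems \ref{T:ham} and \ref{T:int} are summarized in the following table, where ``H'' means Hamiltonizable and ``I'' means integrable.
\begin{center}
\begin{tabular}{|l|c|c|}\hline
Distinct eigenvalues of $C$ & two & three or more\\ \hline
$n=3$, any $J$ & H and I & I, not H\\ \hline
$n\ge4$, $J$ scalar & H and I & I, not H\\ \hline
$n\ge4$, $J$ not scalar & neither & neither\\ \hline
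\end{tabular}
\end{center}

\begin{corollary}
For the Chaplygin sphere in dimension $n\ge4$, with any mass and radius, the following are equivalent: the reduced system is Hamiltonizable; it is integrable in the sense of Definition \ref{D:int}; the mass tensor $J$ is scalar.
\end{corollary}

This is compatible with \cite{Jo10,GN19}, which concern invariant submanifolds or a further quotient. For an axisymmetric sphere, that quotient is the equation for the axis in \eqref{E:axis}, and it can be solved in every dimension. The factorization of $\QQ$ used below is of the kind exploited in \cite{Jo10}.

\begin{proposition}\label{P:axis}
For an axisymmetric Chaplygin sphere, with any $n\geq 3$ and any momentum, the motion of the axis $v$ is quasi-periodic in the time $d\tau=dt/(v\cdot Lv)$. Here $L=\diag(l,\dots,l,l')$ is the positive matrix defined by
\[
l^2=1+\frac c{2J_0},\qquad ll'=1+\frac{c}{2J_0+mr^2}.
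\]
More precisely, $Y=v/\sqrt{v\cdot Lv}$ satisfies $dY/d\tau=L^{-1}\kappa Y$.
\end{proposition}

\begin{proof}
For $C=mr^2e_ne_n^T$ we have $\QQ(y\wedge y')=Ly\wedge Ly'$. With $f=v\cdot Lv$, equation \eqref{E:axis} reads $fL\dot v-\frac12\dot fLv=\kappa v$, that is, $f\dot Y=L^{-1}\kappa Y$. The constant matrix $L^{-1}\kappa$ is skew for the scalar product defined by $L$, and $v=Y/|Y|$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AZ} M. Ayoul and N.~T. Zung, Galoisian obstructions to non-Hamiltonian integrability, \emph{C. R. Math. Acad. Sci. Paris} {\bf 348} (2010), 1323--1326.

\bibitem{BG} P. Balseiro and L.~C. Garc\'ia-Naranjo, Gauge transformations, twisted Poisson brackets and Hamiltonization of nonholonomic systems, \emph{Arch. Ration. Mech. Anal.} {\bf 205} (2012), 267--310; arXiv:1104.0880.

\bibitem{BH} P. Basarab-Horwath, Integrability by quadratures for systems of involutive vector fields, \emph{Ukrainian Math. J.} {\bf 43} (1991), 1236--1242.

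\bibitem{Bo} O.~I. Bogoyavlenskij, Extended integrability and bi-Hamiltonian systems, \emph{Comm. Math. Phys.} {\bf 196} (1998), 19--51.

\bibitem{BM} A.~V. Borisov and I.~S. Mamaev, Chaplygin's ball rolling problem is Hamiltonian, \emph{Math. Notes} {\bf 70} (2001), 720--723.

\bibitem{Ca} G. Casale, Morales--Ramis theorems via Malgrange pseudogroup, \emph{Ann. Inst. Fourier} {\bf 59} (2009), 2593--2610.

\bibitem{Ch} S.~A. Chaplygin, On a ball's rolling on a horizontal plane (1903), English translation in \emph{Regul. Chaotic Dyn.} {\bf 7} (2002), 131--148.

\bibitem{EKMR} K. Ehlers, J. Koiller, R. Montgomery and P.~M. Rios, Nonholonomic systems via moving frames: Cartan equivalence and Chaplygin Hamiltonization, \emph{Progr. Math.} {\bf 232}, Birkh\"auser (2005), 75--120.

\bibitem{Fe} Yu.~N. Fedorov, The motion of a rigid body in a spherical support, \emph{Vestnik Moskov. Univ. Ser. I Mat. Mekh.} (1988), no.~5, 91--93.

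\bibitem{FJ} Yu.~N. Fedorov and B. Jovanovi\'c, Integrable nonholonomic geodesic flows on compact Lie groups, arXiv:math-ph/0408037.

\bibitem{FK} Yu.~N. Fedorov and V.~V. Kozlov, Various aspects of $n$-dimensional rigid body dynamics, \emph{Amer. Math. Soc. Transl. Ser. 2} {\bf 168} (1995), 141--171.

\bibitem{GN10} L.~C. Garc\'ia-Naranjo, Reduction of almost Poisson brackets and Hamiltonization of the Chaplygin sphere, \emph{Discrete Contin. Dyn. Syst. Ser. S} {\bf 3} (2010), 37--60.

\bibitem{GN19} L.~C. Garc\'ia-Naranjo, Integrability of the $n$-dimensional axially symmetric Chaplygin sphere, \emph{Regul. Chaotic Dyn.} {\bf 24} (2019); arXiv:1906.00261.

\bibitem{GM} L.~C. Garc\'ia-Naranjo and J. Montaldi, Gauge momenta as Casimir functions of nonholonomic systems, \emph{Arch. Ration. Mech. Anal.} {\bf 228} (2018), 563--602; arXiv:1610.05618.

\bibitem{HG} S. Hochgerner and L.~C. Garc\'ia-Naranjo, $G$-Chaplygin systems with internal symmetries, truncation, and an (almost) symplectic view of Chaplygin's ball, \emph{J. Geom. Mech.} {\bf 1} (2009), 35--53.

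\bibitem{Jo09} B. Jovanovi\'c, LR and L+R systems, arXiv:0902.1656.

\bibitem{Jo10} B. Jovanovi\'c, Hamiltonization and integrability of the Chaplygin sphere in $\R^n$, \emph{J. Nonlinear Sci.} {\bf 20} (2010), 569--593.

\bibitem{Ma} S.~V. Manakov, Note on the integration of Euler's equations of the dynamics of an $n$-dimensional rigid body, \emph{Funct. Anal. Appl.} {\bf 10} (1976), 328--329.

\bibitem{Zi} S.~L. Ziglin, Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics I, \emph{Funct. Anal. Appl.} {\bf 16} (1982), 181--189.

\end{thebibliography}
\end{document}
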